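\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\pgl}{PGL}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\fa}{\mathfrak{A}}
\newcommand{\fb}{\mathfrak{B}}
\newcommand{\ff}{\mathfrak{F}}
\newcommand{\fw}{\mathfrak{W}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\kab}{\mathcal{K}_{\mathrm{ab}}}
\newcommand{\kexpp}{\mathcal{K}_{\exp+}}

\begin{document}

\title{Recognising $\omega$-Stable $\omega$-Categorical Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

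\begin{abstract}
Let $\kab$ be the class of structures with finite signature that are interpretable in a free $\mathbb{Z}/N$-module of countably infinite rank, for some $N$. It contains all structures definable with equality atoms, and all structures definable over a vector space over a finite field. We show that isomorphism, first-order interdefinability, and bi-interpretability are decidable for $\kab$. Bodirsky and Bodor asked these three questions for the much smaller class of structures with small orbit growth. We also give a format of finite presentations which covers all $\omega$-stable $\omega$-categorical structures with finite signature, and in which isomorphism and interdefinability remain decidable.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{interpretation} describes an infinite structure by finitely many formulas over a fixed base structure. Very different interpretations can describe the same structure. For example, the pure sets $\mathbb{N}$ and $\mathbb{N}^2$ are isomorphic, although no bijection between them is definable in $(\mathbb{N};=)$. If the base structure is $\omega$-categorical and has a decidable theory, then non-isomorphism has a finite witness, namely a sentence. The difficulty is to find a finite witness for isomorphism.

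Bodirsky and Bodor~\cite{BB} classified the class $\kexpp$ of structures with at most $cn^{dn}$ orbits of injective $n$-tuples, for some $d<1$. They proved that it lies in the class $\mathcal{K}_=$ of structures interpretable in $(\mathbb{N};=)$, and asked whether isomorphism, interdefinability, and bi-interpretability are decidable for $\kexpp$.

We answer these questions for a larger class. Let $\kab$ consist of the structures with finite relational signature that are interpretable, with parameters, in the abelian group $(\mathbb{Z}/N)^{(\omega)}$ for some $N\geq 2$. Such a structure is given by $N$ and an interpretation. We have $\kexpp\subset\mathcal{K}_=\subset\kab$, up to interdefinability.

\begin{theorem}\label{main}
The following problems are decidable for structures in $\kab$.
\begin{enumerate}
\item Are two given structures isomorphic?
\item Are two given structures with the same domain interdefinable?
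\item Are two given structures bi-interpretable?
\end{enumerate}
\end{theorem}

Structures in $\kab$ can interpret infinite groups, and they can have infinitely many first-order reducts~\cite{BCS}. So one cannot proceed by listing the reducts of a structure. We use instead that these structures are $\omega$-stable and $\omega$-categorical. For the first two problems the method covers all such structures, including all totally categorical ones, when they are given by \emph{admissible presentations}. These are certain interpretations in the ordered atomless Boolean algebra (Definition~\ref{def:adm}).

\begin{theorem}\label{general}
Every $\omega$-stable $\omega$-categorical structure with finite signature has an admissible presentation. Isomorphism and interdefinability are decidable for structures given by admissible presentations.
\end{theorem}

\subsection{Definable sets with atoms}
In computer science, the members of $\mathcal{K}_=$ are called definable structures with equality atoms. Their isomorphism problem was left open in~\cite{KLOT}; the existence of a \emph{definable} isomorphism is decidable~\cite{KKLOT}. For reducts of finitely bounded ordered homogeneous Ramsey structures, primitive positive and existential definability are decidable~\cite{BPT}, and the same paper asks about first-order definability. Feller and Pinsker~\cite{FP} decide primitive positive bi-interpretability for reducts of finitely bounded homogeneous structures under additional assumptions. Infinite vector spaces lie outside the scope of~\cite{BPT,FP}.

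\subsection{Totally categorical structures}
The structure theory that we use is due to Zilber and to Cherlin, Harrington, and Lachlan~\cite{CHL}. Totally categorical theories are finitely axiomatisable modulo axioms of infinity~\cite{AZ,Hr}, but this statement does not tell us when a given finite set of axioms suffices. Cherlin and Hrushovski~\cite[Chapter 8]{CH} prove effectivity results of another form, concerning sentences that have finite models with few types. The first assertion of Theorem~\ref{general} is an analogue of Lachlan's theorem that the structures with trivial geometries are interpretable in $(\mathbb{Q};<)$~\cite{La}.

\subsection{Outline}
We show that any two admissible presentations of a structure factor through a common \emph{frame} (Proposition~\ref{frame}). A frame is built from dense orders and ordered Boolean algebras, and is evidently determined up to isomorphism by a finite description. This is the witness for isomorphism. The use of extreme amenability to make choices from finite sets definable comes from~\cite{KKOT}. We also have to make choices from infinite affine spaces, which is done in Section~\ref{sect:fix}.

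For bi-interpretability we compute a bound on the dimension of the interpretations (Proposition~\ref{arity}). This uses the enumeration of Ahlbrandt and Ziegler~\cite{AZ} and a search in the style of Valk and Jantzen~\cite{VJ}.

\section{Preliminaries}

Structures are countable and have at least two elements. The closures $\acl$ and $\dcl$ are taken in $\fa^{\eq}$. A \emph{$\emptyset$-definable subset} of $\fa^{\eq}$ is a finite union of orbits. We write $\Gamma_Y$ for the pointwise stabiliser of $Y$ in $\Gamma$.

\subsection{Group actions}
An action of a topological group on a countable set is \emph{smooth} if all stabilisers of points are open. If $\fw$ is $\omega$-categorical, then the smooth actions of $\aut(\fw)$ with finitely many orbits are its actions on the $\emptyset$-definable subsets of $\fw^{\eq}$, and invariant relations on these sets are definable. Two $\omega$-categorical structures are bi-interpretable if and only if their automorphism groups are topologically isomorphic~\cite{AZ}.

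A group is \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. This holds for $\aut(\mathbb{Q};<)$, and passes to products, extensions, and open subgroups; see~\cite{KPT,BPT}. In a smooth action of such a group all finite orbits are singletons, and every invariant family of non-empty finite sets has an invariant choice function.

\subsection{The ordered Boolean algebra}
List the atoms of a finite Boolean algebra, and put $x<y$ if the first atom of their symmetric difference lies below $y$. Let $\bb$ be the Fra\"iss\'e limit of these ordered algebras, and put $G:=\aut(\bb)$. This group is extremely amenable~\cite{KPT}.

The structure $\bb$ is $\omega$-categorical and finitely axiomatisable. Indeed, the orders above are the linear orders with least element $0$ such that $x<y$ is equivalent to $x\setminus y<y\setminus x$, and such that $x,y<z$ implies $x\cup y<z$ for pairwise disjoint $x,y,z$. The extension axioms say that from an atom of a finite subalgebra one can split off a piece which takes any prescribed later position in the list. This only mentions the atom and the two neighbours of the position. Hence $\bb$ has a decidable theory, and its orbits of tuples can be computed.

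We view $\bb$ as the algebra of clopen subsets of the Cantor space $X$. Every non-zero $b\in\bb$ has a \emph{leading point} $\xi_b\in b$, the ultrafilter $\{y \mid b\setminus y<b\cap y\}$. In each finite subalgebra containing $b$, this point lies in the first atom below $b$.

For a finite abelian group $E$, let $E[\bb]$ be the group of locally constant functions $X\to E$. For a finite subalgebra $B$, let $E[B]$ consist of the functions that are constant on its atoms. For a finite field $F$, which will be clear from the context, let $V^B\leq F[\bb]$ consist of the functions that vanish at the leading points of all atoms of $B$. Then $F[\bb]=F[B]\oplus V^B$, and $G_B$ fixes no non-zero vector of $V^B$. If $B$ is trivial we write $V^0$.

A set, relation, or structure is \emph{$\bb$-definable} if it is definable with parameters in $\bb^{\eq}$. A \emph{presentation} of $\fa$ is a $\bb$-definable copy of $\fa$. Equivalently, it is a smooth action of an open subgroup of $G$ on $\fa$ by automorphisms, with finitely many orbits.

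\subsection{Geometries}
Let $\fa$ be $\omega$-stable and $\omega$-categorical. A \emph{geometry over $c\in\fa^{\eq}$} is an infinite $c$-definable set $D$ of one of two kinds. It is \emph{trivial} if $\aut(\fa)_c$ induces $\sym(D)$ on it. It is \emph{projective} if $D=\pp(U)$ for a vector space $U$ over a finite field, and $\aut(\fa)_c$ induces a group of collineations containing $\pgl(U)$. In the second case $U$ is definable with parameters. \emph{Localising} $D$ at a further parameter means removing, respectively factoring out, the finitely many points that become algebraic; the result is again a geometry.

We use the following facts; see~\cite{CHL}, \cite[Chapter 2]{Pi}, and \cite[Chapter 2]{CH}.
\begin{enumerate}
\item[(S1)] The rank $\rk$ is finite and additive, and $\fa$ is one-based: the canonical base of a strong type of $a$ lies in $\acl(a)$.
\item[(S2)] Modulo interalgebraicity, a stationary type of rank one over $c$ is a geometry, or an affine space over a vector space $V_c$ such that $\pp(V_c)$ is a geometry over $c$.
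\item[(S3)] Interalgebraicity over $c$ is an isomorphism between any two non-orthogonal geometries over $c$.
\item[(S4)] Every geometry over $c$ is non-orthogonal to a geometry $D_d$ over some $d\in\acl(c)$ such that distinct conjugates of $d$ give orthogonal geometries.
\end{enumerate}
By stability, every $\emptyset$-definable set $T$ is stably embedded. So the group induced on $T$ by $\aut(\fa)$ is closed, the restriction map is open, and the orbits of $\aut(\fa)_T$ on tuples are definable with parameters from $T$~\cite[Appendix]{ChH}.

\section{Towers}

In this section we put the coordinatisation theorem into the form that we need. Let $\fa$ be $\omega$-stable and $\omega$-categorical, and put $H:=\aut(\fa)$. Given $\emptyset$-definable sets $\emptyset=T_0\subseteq\dots\subseteq T_h$ in $\fa^{\eq}$, we write $H_i$ for the group induced on $T_i$, and $K_i$ for the kernel of $H_i\to H_{i-1}$.

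\begin{definition}
The sequence is a \emph{tower} if $A\subseteq T_h$ and each step $i$ is of one of the following kinds. In the last two cases, $T_i\setminus T_{i-1}$ is the disjoint union of a $\emptyset$-definable family $(D_c)_{c\in I}$ of infinite sets, where $I\subseteq T_{i-1}$.
\begin{itemize}
\item \emph{Algebraic:} $T_i\subseteq\acl(T_{i-1})$.
\item \emph{Free:} either $K_i=\prod_c\sym(D_c)$, or the $D_c$ are uniformly definable projective spaces over one finite field and $K_i=\prod_c\pgl(D_c)$.
\item \emph{Affine:} $D_c$ is an affine space over a vector space $V_c\subseteq T_{i-1}$, and $\pp(V_c)$ is isomorphic to the quotient of a projective space $D_{d(c)}$ from an earlier free step by a finite subspace. The addition and the lines of $V_c$, its action on $D_c$, the element $d(c)$, and the isomorphism are uniformly definable over $c$.
\end{itemize}
The sets $D_c$ in the free steps are the \emph{geometries of the tower}.
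\end{definition}

In an algebraic step $K_i$ is compact. In an affine step it acts by translations and is a closed subgroup of $\prod_c V_c$.

\begin{lemma}\label{tower}
$\fa$ has a tower.
\end{lemma}
\begin{proof}
Suppose that $T$ has been constructed. If $A\subseteq\acl(T)$, we finish with an algebraic step. Otherwise pick $a\in A\setminus\acl(T)$. Let $e$ be the canonical base of an extension of the type of $a$ over $T$ whose rank is smaller by one. By (S1) we have $e\in\acl(a)$ and $\rk(e/T)=1$. Let $c\in\acl(T)$ be the canonical base of $e$ over $T$. By (S2) we may assume that $e$ lies in a geometry $D$ over $c$, or in an affine space over $V_c$, in which case we put $D:=\pp(V_c)$.

Suppose that $D\not\subseteq\acl(T)$, and take $D_d$ as in (S4). By transitivity, no conjugate of $D_d$ meets $\acl(T)$. In an algebraic step, add the conjugates of $d$ and, in the projective case, the finitely many cross-ratio classes of collinear quadruples in each conjugate of $D_d$. By one-basedness and modularity, a tuple from these geometries that forks with $T$ over its indices would span a point in $\acl(T)$. So there is no such tuple. By stationarity and orthogonality, every element of the product of the symmetric or projective linear groups is therefore elementary over $T$. Thus adding the conjugates of $D_d$ is a free step. Afterwards $D\subseteq\acl(T)$, by (S3).

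In the affine case we continue. Since $D\subseteq\acl(T)$, it is non-orthogonal to a geometry of the tower. This geometry is unique, as the geometries of a tower are pairwise orthogonal. By (S3), $D$ is isomorphic to its localisation at $c$. Add the conjugates of $c$ and $V_c$ in an algebraic step, and then disjoint copies of the conjugates of the affine space in an affine step.

In all cases $e\in\acl(T)$ now holds, so $\rk(a/T)$ has dropped. As $A$ has finitely many orbits, the process terminates.
\end{proof}

\begin{lemma}\label{subgroups}
Let $D_{d_j}=\pp(U_{d_j})$, for $j\leq n$, be geometries of a tower, not necessarily distinct. Let $L\leq\prod_jU_{d_j}$ be a subgroup definable in $\fa$ with parameters. Then $L$ has a subgroup of finite index which is the solution set of homogeneous linear equations, each involving only coordinates with the same index $d$.
\end{lemma}
\begin{proof}
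By orthogonality there are finite subspaces $U'_d\leq U_d$ such that $L$ is preserved by every linear automorphism of a single $U_d$ that fixes $U'_d$ pointwise. Let $x\in L$, and let $\lambda$ be a functional on $U_d$ vanishing on $U'_d$. Define $\lambda(x)$ to have the entry $\lambda(x_j)$ if $d_j=d$, and $0$ otherwise. If $v\in U_d$ lies outside the span of $U'_d$ and the entries of $x$, we can arrange $\lambda(v)=0$ without changing $\lambda(x)$. The transvection $u\mapsto u+\lambda(u)v$ then shows that $v\otimes\lambda(x)\in L$. These vectors $v$ generate $U_d$ additively.

Let $L_d$ be the span of all such $\lambda(x)$, and put $L^0:=\bigoplus_dU_d\otimes L_d$. We have shown that $L^0\subseteq L$, and the definition of $L_d$ gives $L\subseteq L^0+\prod_jU'_{d_j}$.
\end{proof}

\section{Admissible Presentations}

\begin{definition}\label{def:adm}
A presentation of an $\omega$-stable $\omega$-categorical structure $\fa$ is \emph{admissible} if the following holds for every $\emptyset$-definable family $(D_c)_{c\in I}$ in $\fa^{\eq}$, where $D_c$ is a geometry over $c$.
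\begin{enumerate}
\item If the $D_c$ are trivial, then for every $m$ there is an open $G'\leq G$ such that each $G'_c$ fixes at least $m$ points of $D_c$.
\item If the $D_c$ are projective over $F$, then there is an open $G'\leq G$ such that each $D_c$ is $G'_c$-equivariantly isomorphic to $\pp(F^a\oplus(V^B)^j)$. Here $a\geq0$, $j\geq1$, and the finite subalgebra $B$ may depend on $c$, and $G'_c$ fixes $B$ and $F^a$ pointwise.
\end{enumerate}
\end{definition}

Admissibility is preserved by adding constants.

\subsection{Interpretations in abelian groups}
Let $R:=\mathbb{Z}/N$ and $M:=R[\bb]$. This is a free $R$-module of countably infinite rank, so an interpretation in $M$ yields a presentation. Any two linearly independent tuples of the same length are conjugate under $\aut(M)$, and every $n$-tuple lies in a free submodule of rank $n$.

\begin{lemma}\label{skolem}
Let $I$ be a $\emptyset$-definable subset of $M^{\eq}$ and let $n\in\mathbb{N}$. There is an open $G'\leq G$ such that for every $c\in I$ the group $G'_c$ fixes pointwise a finite subalgebra $B$ with the following property: every $n$-tuple from $M$ is conjugate under $\aut(M)_c$ to a tuple from $R[B]$.
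\end{lemma}
\begin{proof}
In the automorphism group of the unordered algebra, every open subgroup lies between the pointwise and the setwise stabiliser of a finite subalgebra~\cite{Tr}. Let $B_c$ be this subalgebra for the stabiliser of $c$. Its size is bounded independently of $c$, and $G_c$ fixes it pointwise.

We claim that $c$ is definable in $M$ over $M_0:=R[B_c]$. It is definable over $R[B_1]$ for some finite $B_1\supseteq B_c$, and hence over $R[B_2]$ for a copy $B_2$ of $B_1$ that is freely amalgamated with $B_1$ over $B_c$. Let $m_i$ be a basis of a complement of $M_0$ in $R[B_i]$. Then $m_1m_2$ is independent over $M_0$, and $c=f_1(m_1)=f_2(m_2)$ for some $M_0$-definable maps $f_1,f_2$. Given $g\in\aut(M)_{M_0}$, choose $m_3$ such that both $m_1m_3$ and $g(m_1)m_3$ are conjugate to $m_1m_2$ over $M_0$. Then $c=f_2(m_3)=f_1(g(m_1))=g(c)$, proving the claim.

Now take $G':=G_C$, where $C$ has at least $n$ more atoms than any $B_c$, and let $B$ be generated by $B_c$ and $C$. Then $R[B]$ is the direct sum of $M_0$ and a free module of rank at least $n$. So every $n$-tuple can be moved into it over $M_0$.
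\end{proof}

\begin{proposition}\label{module}
Every interpretation in $M$ is an admissible presentation.
\end{proposition}
\begin{proof}
We include the parameters of the interpretation in $c$. Condition (1) is immediate from Lemma~\ref{skolem}. For (2), write $D_c=\pp(U)$ with $U$ definable in $M^{\eq}$.

Let $u$ be generic in the connected component $U^\circ$, and let $u$ be definable over $x\in M^n$. The group $U\times M^n$ is one-based. So the strong type of $(u,x)$ is generic in a coset of a connected definable subgroup $Z$~\cite{HP}. Let $E_1$ be the projection of $Z$ to $M^n$, let $E_2$ be the connected component of $Z\cap M^n$, and put $E:=E_1/E_2$. Replace $Z$ by its image in $U\times E$. Then $Z$ projects onto $U^\circ$ and onto $E$, with finite kernels.

Connected definable subgroups of powers of $M$ are defined by primitive positive formulas without parameters, which are evaluated pointwise on $X$. Hence $E=E_0[\bb]$ for a finite group $E_0$. For $s\in F\setminus\{0\}$ consider the connected component of
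\[\{(e,e') \mid (v,e)\in Z\text{ and }(sv,e')\in Z\text{ for some }v\}.\]
It is also defined pointwise, and both its projections are onto with finite, hence trivial, kernel. So it is the graph of an automorphism of $E$ induced by an automorphism of $E_0$. These automorphisms satisfy the axioms of a scalar multiplication up to endomorphisms with finite image, and a pointwise endomorphism with finite image is zero. Thus $E\cong F[\bb]^j$ for some $j\geq1$. Moreover $sZ$ is connected and lies in finitely many cosets of $Z$, so $Z$ is an $F$-subspace.

Take a tuple from $M$ over which all these objects are definable, as well as the elements of the two finite kernels and a basis of a complement of $U^\circ$ in $U$. Its length can be bounded independently of $c$. By Lemma~\ref{skolem} we may assume that it lies in $R[B]$, where $G'_c\leq G_B$. The linear retractions of $Z$ onto the kernel of $Z\to E$ form a compact space, so $G_B$ fixes one of them. Hence $Z$ is the direct sum of $(V^B)^j$ and its finite space of $G_B$-fixed vectors. The kernel of $Z\to U$ lies in the second summand. Therefore $U\cong F^a\oplus(V^B)^j$ for some $a$.
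\end{proof}

\subsection{Standard geometries}
We use two kinds of \emph{standard geometries} $S$, each with a \emph{fibre} $\ff$ such that $\aut(\ff)$ acts faithfully on $S$:
\begin{itemize}
\item $S_m:=\{1,\dots,m\}\sqcup\mathbb{Q}$, where $\ff=(\mathbb{Q};<)$;
\item $S_{m,t}:=\pp(F^m\oplus(V^0)^t)$, where $\ff$ consists of $t$ named copies of $\bb$.
\end{itemize}

\begin{lemma}\label{standard}
Let $(D_c)_{c\in I}$ be the family of a free step in an admissibly presented structure. In the trivial case let $S=S_m$ with $m$ sufficiently large. In the projective case let $S=S_{m,t}$, with $t$ sufficiently large and $m$ sufficiently large in terms of $t$. Then there are an open $G'\leq G$ and isomorphisms $\tau_c\colon S\to D_c$ such that $\tau_{gc}^{-1}g\tau_c\in\aut(\ff)$ for all $g\in G'$ and $c\in I$.
\end{lemma}
\begin{proof}
It suffices to find $\tau_c$ for one $c$ in each $G'$-orbit and to check the condition for $g\in G'_c$.

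Consider the trivial case, and let $G''$ be the open subgroup that acts in the presentation. By extreme amenability $G''_c$ preserves a linear order on $D_c$. Each infinite orbit has no endpoints by transitivity. It is dense, since otherwise all its points would have successors and there would be infinitely many orbits of pairs. Concatenating the infinite orbits, we obtain an invariant dense order on all but a bounded number of points. Condition (1) provides $G'\leq G''$ such that we can remove further $G'_c$-fixed points until exactly $m$ have been removed. The remaining order is still isomorphic to $(\mathbb{Q};<)$.

For the projective case, let $B$ be a finite subalgebra and let $Y$ be a non-zero element of $B$. Let $\bb_Y$ be the algebra of clopen subsets of $Y$ that contain either all or none of the leading points of the atoms of $B$ below $Y$. With the induced order, $\bb_Y$ is isomorphic to $\bb$. To see the extension property, let $b$ be an atom of a finite subalgebra of $\bb_Y$, and refine this subalgebra by $B$. Split the required piece off the first atom below $b$ in the refinement. This piece contains none of the distinguished leading points, so it lies in $\bb_Y$.

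The functions in $V^B$ supported on $Y$ form the space $V^0$ of $\bb_Y$. So $V^B$ is a $G_B$-invariant direct sum of $s$ such spaces, for any $s$ between $1$ and the number of atoms of $B$.

Now take $a,j,B$ from condition (2); we may assume that $a$, $j$, and $|B|$ are bounded. Let $t\geq j$ and $m\geq a+t$. Shrink $G'$ so that it fixes a subalgebra with many atoms. Then $G'_c$ fixes some $B'\supseteq B$ with exactly $m-a$ more atoms than $B$. Write one copy of $V^B$ as $F^{m-a}\oplus V^{B'}$, and split $V^{B'}$ into $t-j+1$ summands. Each of the other $j-1$ copies of $V^B$ is used as a single summand.
\end{proof}

\section{Fixed Points in Covers}\label{sect:fix}

Extreme amenability does not apply directly to affine steps, because their kernels need not be compact. We find a fixed point in a compactification and then project it back.

Call a vector \emph{smooth} if its stabiliser is open. A smooth linear representation $U$ of $\Gamma$ over $F$ is a \emph{retract} if it embeds equivariantly into $F^\Omega$, for a smooth $\Gamma$-set $\Omega$, and there is an equivariant linear projection $r$ from the smooth vectors of $F^\Omega$ onto $U$. Fix a tower. A continuous homomorphism $\Gamma\to H_i$ is \emph{good} if every projective geometry $D_d\subseteq T_i$ of the tower is $\Gamma_d$-equivariantly isomorphic to $\pp(U_d)$ for a retract $U_d$ of $\Gamma_d$.

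\begin{lemma}\label{retract}
$F[\bb]$ is a retract for $G$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of leading points. It is dense in $X$, so restriction embeds $F[\bb]$ into $F^\Omega$. Suppose that $f\in F^\Omega$ is fixed by $G_B$, and let $b$ be an atom of $B$. The non-zero $y\subseteq b$ that are smaller than all atoms of $B$ form one $G_B$-orbit. Let $r(f)$ take the value $f(\xi_y)$ on $b$. This does not change when $B$ is refined. Hence $r$ is well-defined, linear, and equivariant. It is clearly the identity on $F[\bb]$.
\end{proof}

Finite trivial representations are retracts, and retracts are closed under finite direct sums and direct summands. They remain retracts when pulled back along an open continuous homomorphism. In particular, an admissible presentation is good on every sufficiently small open subgroup of $G$.

\begin{lemma}\label{torsors}
Let step $i$ be affine, let $\Gamma$ be extremely amenable, and let $\Gamma\to H_{i-1}$ be good. For every finite $J\subseteq I$ let $L'_J\leq L_J\leq\prod_{c\in J}V_c$ be subgroups definable in $\fa$ with parameters, and let $E_J$ be a set on which $L_J/L'_J$ acts regularly. Suppose that these data form an inverse system over the coordinate projections, and that $\Gamma$ acts smoothly on this system, compatibly with its action on $T_{i-1}$. Then $\Gamma$ fixes a point of $\varprojlim E_J$.
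\end{lemma}
\begin{proof}
Choose the spaces $U_d\subseteq F^{\Omega_d}$ and their projections $r$ equivariantly in $d$. The isomorphism in the definition of an affine step is induced by finitely many semilinear surjections $U_{d(c)}\to V_c$, and we choose one of them equivariantly in $c$. Taking preimages, we may regard $L_J$ and $L'_J$ as definable subgroups of $\prod_{c\in J}U_{d(c)}$.

For such a subgroup $L$, let $\overline L$ be its closure in the compact group $\prod_{c\in J}F^{\Omega_{d(c)}}$. By Lemma~\ref{subgroups}, every element of $\overline L$ differs by an element of $L$ from a solution of the linear equations of that lemma. As $r$ is linear, applying it coordinatewise maps the smooth elements of $\overline L$ into $L$.

Put $Q_J:=L_J/L'_J$ and $\overline Q_J:=\overline{L_J}/\overline{L'_J}$. Let $\overline E_J$ be the set of formal sums $e+z$ with $e\in E_J$ and $z\in\overline Q_J$, modulo $(e+q)+z=e+(q+z)$ for $q\in Q_J$. It is a copy of the compact space $\overline Q_J$. The inverse limit of the $\overline E_J$ is non-empty and compact, and $\Gamma$ acts on it continuously. Let $(e_J+z_J)_J$ be a fixed point.

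The element $z_J$ is fixed by the open subgroup that stabilises $J$ and $e_J$. This subgroup is extremely amenable, so it fixes a preimage $\tilde z_J\in\overline{L_J}$ of $z_J$. The point $e_J+r(\tilde z_J)\in E_J$ does not depend on the choice of $e_J$, because $r$ is the identity on $L_J$. It does not depend on the smooth preimage, because $r$ maps the smooth elements of $\overline{L'_J}$ into $L'_J$. Since $r$ commutes with $\Gamma$ and with the coordinate projections, these points form the required invariant element of $\varprojlim E_J$.
\end{proof}

\begin{proposition}\label{lift}
Let step $i$ be algebraic or affine, and put $K:=K_i$. Let $\Gamma$ be extremely amenable, and let $\rho\colon\Gamma\to H_{i-1}$ be good and oligomorphic. Then $\rho$ has a continuous lift $\rho'\colon\Gamma\to H_i$ with finitely many orbits and the following property. Let $\Delta$ be extremely amenable and let $\varphi\colon\Delta\to\Gamma$ be a continuous homomorphism such that $\rho\varphi$ is good. Then every continuous lift $\alpha\colon\Delta\to H_i$ of $\rho\varphi$ is conjugate under $K$ to $\rho'\varphi$.
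\end{proposition}
\begin{proof}
In the algebraic case, let $\Sigma$ be the compact space of all ways to order each $K$-orbit on $T_i$ linearly. In the affine case let $\Sigma:=\prod_cD_c$. In both cases $H_i$ acts on $\Sigma$, and $K$ acts freely with closed orbits.

We claim that $\Gamma$ preserves an orbit $Ks$. In the algebraic case this holds because $\Sigma/K$ is compact. In the affine case let $E_J$ be the set of $K$-orbits on $\prod_{c\in J}D_c$. The projection of $K$ to $\prod_{c\in J}V_c$ is invariant under $H_J$, hence definable. So Lemma~\ref{torsors} gives an invariant family $(e_J)_J$. Choosing one coordinate at a time, we find $s\in\Sigma$ with $s|_J\in e_J$ for all $J$. The set of all such $s$ is $Ks$, and the claim follows.

Let $\rho'(\gamma)$ be the unique lift of $\rho(\gamma)$ that fixes $s$. Using $s$, each element of $T_i\setminus T_{i-1}$ is coded equivariantly by its $K$-orbit and its position in that orbit, respectively by an index $c$ and a vector of $V_c$. The $K$-orbits are imaginaries of $T_{i-1}$, and in the algebraic case their size is bounded. So $\rho'$ is continuous and has finitely many orbits.

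Finally, $\alpha(\Delta)$ preserves $Ks$. It fixes a point $ks$ of this set, by compactness, respectively by Lemma~\ref{torsors} applied to the projections of $Ks$. Then $k^{-1}\alpha k$ fixes $s$ and hence equals $\rho'\varphi$.
\end{proof}

\begin{lemma}\label{witness}
Let $\fa$ be admissibly presented, let step $i$ be algebraic or affine, and put $K:=K_i$. Let $S\subseteq T_i$ be $\bb$-definable and let $y\in T_i$. Then $K_Sy=K_{S_0}y$ for some finite $S_0\subseteq S$. Every point of this orbit has the form $ky$ with a $\bb$-definable $k\in K_S$.
\end{lemma}
\begin{proof}
In the algebraic case the first claim follows from compactness. In the affine case, the projections to $\prod_{c\in J}V_c$ of the groups $K_{S_0}$, for finite $S_0\subseteq S$, are definable subgroups. By $\omega$-stability there is a least one. These least subgroups form an inverse system with surjective maps, and its limit is $K_S$. So they are the projections of $K_S$, which proves the first claim.

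For $y'\in K_Sy$, the set $\{k\in K_S \mid ky=y'\}$ is a closed coset of $K_{S\cup\{y\}}$. It is invariant under conjugation by an open subgroup of $G$, which we may take to be good. This subgroup has a fixed point $k$ in the coset, by compactness, respectively by Lemma~\ref{torsors} applied to the projections of the coset. Then $k$ is $\bb$-definable.
\end{proof}

\section{Deciding Isomorphism}

\subsection{Frames}
\begin{definition}
Let $C\subseteq\bb$ be finite. The structure $(\bb,C)$ is a \emph{frame}, called the \emph{base}. Suppose that $\fw$ is a frame, that $I$ is a $\emptyset$-definable subset of $\fw^{\eq}$, and that $\ff$ is the fibre of a standard geometry. Then we obtain a new frame by adding the sorts $I$ and $I\times\ff$, the projection to $I$, and the relations of $\ff$ on each set $\{c\}\times\ff$.
\end{definition}

The new frame has the automorphism group $\aut(\ff)^I\rtimes\aut(\fw)$. Hence frames are $\omega$-categorical and have extremely amenable automorphism groups. A frame has a finite \emph{description}, which lists $C$, the formulas for the sets $I$, and the fibres. Since the fibres are finitely axiomatisable, a single sentence says that a structure over the given base fits the description. Any two countable structures that fit it are isomorphic by a map that is the identity on the base.

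\begin{proposition}\label{frame}
Fix a tower of $\fa$ and an index $j$. Let $\alpha_1,\alpha_2$ be admissible presentations of $\fa$, viewed as actions of an open subgroup of $G$, that agree on $T_j$. Then there are a frame $\fw$ with base $(\bb,C)$, an open subgroup $G'\leq G_C$, continuous homomorphisms
\[\varphi_1,\varphi_2\colon G'\to\aut(\fw),\qquad\rho\colon\aut(\fw)\to H,\]
and elements $h_1,h_2\in H_{T_j}$ such that:
\begin{enumerate}
\item $\varphi_1$ and $\varphi_2$ have finitely many orbits on $\fw$ and act naturally on the base;
\item $\rho$ has finitely many orbits on $T_h$, and acts on $T_j$ through the base, by $\alpha_1$;
\item $h_\varepsilon\alpha_\varepsilon(g)h_\varepsilon^{-1}=\rho\varphi_\varepsilon(g)$ for all $g\in G'$ and $\varepsilon\in\{1,2\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We construct these data with $H_i$ in place of $H$ for $i=j,\dots,h$, and keep $\rho$ good. For $i=j$, choose $C$ such that both actions are defined and good on $G_C$. Let $\fw$ be the base, let $\rho:=\alpha_1|_{T_j}$, and let $\varphi_1,\varphi_2$ be the identity.

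Suppose that the data have been found for $i-1$. We replace $\alpha_\varepsilon$ by its conjugate, so that it induces $\rho\varphi_\varepsilon$ on $T_{i-1}$. It suffices to achieve (3) on $T_i$ up to conjugation by $K_i$, since elements of $K_i$ lift to $H_{T_j}$. If step $i$ is algebraic or affine, we keep $\fw$ and apply Proposition~\ref{lift}.

Suppose that step $i$ is free. By Lemma~\ref{standard}, after shrinking $G'$ there is one standard geometry $S$, with fibre $\ff$, that serves for both actions. Let $\tau^\varepsilon_c\colon S\to D_c$ be the corresponding isomorphisms. Via $\rho$, the set $I$ is a $\emptyset$-definable subset of $\fw^{\eq}$. Let $\fw'$ be the frame obtained from $\fw$, $I$, and $\ff$.

The isomorphisms $S\to D_c$ fall into finitely many $K_i$-orbits. There is just one in the trivial case, and in the projective case they are permuted regularly by the field automorphisms of $S$. Choose one orbit $\kappa_c$ for each $c$, invariantly under $\aut(\fw)$, and pick $\sigma_c\in\kappa_c$. Let $((g_c)_c,\gamma)\in\aut(\fw')$ act as $\rho(\gamma)$ on $T_{i-1}$ and as $\sigma_{\gamma c}g_c\sigma_c^{-1}$ on $D_c$. This permutation differs from any lift of $\rho(\gamma)$ to $H_i$ by an element of the full product $K_i$. So we have defined a continuous homomorphism $\rho'\colon\aut(\fw')\to H_i$ with finitely many orbits. It is good by Lemma~\ref{retract} and the remarks after it.

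The field automorphisms of $S$ commute with $\aut(\ff)$. Both the family $(\kappa_c)_c$ and the family of orbits of the $\tau^\varepsilon_c$ are invariant under $\alpha_\varepsilon(G')$. Composing with field automorphisms, we may therefore assume that $\tau^\varepsilon_c\in\kappa_c$. Conjugate $\alpha_\varepsilon$ by $(\sigma_c(\tau^\varepsilon_c)^{-1})_c\in K_i$. The result equals $\rho'\varphi'_\varepsilon$ on $T_i$, where $\varphi'_\varepsilon(g)$ consists of $\varphi_\varepsilon(g)$ and the elements $(\tau^\varepsilon_{gc})^{-1}\alpha_\varepsilon(g)\tau^\varepsilon_c$ of $\aut(\ff)$.

It remains to check that $\varphi'_\varepsilon$ is smooth and has finitely many orbits on $I\times\ff$. For $\ff=(\mathbb{Q};<)$ this set embeds equivariantly into $T_i$. In the other case, every element of $\bb$ or its complement has its characteristic function in $V^0$. So $I\times\ff$ embeds equivariantly into finitely many copies of $T_i$.
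\end{proof}

\subsection{The algorithm}
\begin{proposition}\label{semi}
There is a procedure that takes presentations of $\fa$ and $\fa'$, formulas defining sets $T\subseteq\fa^{\eq}$ and $T'\subseteq(\fa')^{\eq}$, and a $\bb$-definable bijection $k\colon T\to T'$, and has the following properties. If it halts, then $k$ is induced by an isomorphism $\fa\to\fa'$. The converse holds if the presentations are admissible and $T$ is a term of a tower.
\end{proposition}
\begin{proof}
Regard $T$ and $T'$, with their quotient maps, as part of the structures. The procedure searches for:
\begin{itemize}
\item a description of a frame, an interpretation $\Phi$ in its language, and a formula $\psi$ in this language;
\item two $\bb$-definable structures $\fw_1,\fw_2$ that fit the description and have $\bb$ itself as their base;
\item $\bb$-definable isomorphisms $\iota_1\colon\Phi(\fw_1)\to\fa$ and $\iota_2\colon\Phi(\fw_2)\to\fa'$.
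\end{itemize}
It requires that $\psi$ defines in $\fw_1$ the map $\iota_1$ on $\iota_1^{-1}(T)$, and in $\fw_2$ the map $k^{-1}\iota_2$ on $\iota_2^{-1}(T')$. Both maps take values in $T$, viewed as a set of imaginaries of the base. All these conditions are sentences about $\bb$, so they can be checked.

Suppose that the search succeeds. There is an isomorphism $\theta\colon\fw_1\to\fw_2$ that is the identity on the base. Then $\iota_2\Phi(\theta)\iota_1^{-1}$ is an isomorphism, and it extends $k$ because $\theta$ preserves $\psi$.

Conversely, let $T=T_j$, and identify $\fa'$ with $\fa$ along an isomorphism inducing $k$. The two presentations then agree on $T_j$ on an open subgroup of $G$. Apply Proposition~\ref{frame}. The homomorphism $\rho$ yields $\Phi$ and $\psi$. The homomorphisms $\varphi_\varepsilon$ yield the presentations $\fw_\varepsilon$ of $\fw$. The maps $\iota_\varepsilon:=h_\varepsilon^{-1}$ are $G'$-equivariant, and hence $\bb$-definable.
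\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
To decide isomorphism, run the procedure of Proposition~\ref{semi} with $T=\emptyset$. In parallel, search for a sentence that distinguishes the two structures. By $\omega$-categoricity exactly one of the searches halts.

Two tuples $a,b$ lie in the same orbit of $\aut(\fa)$ if and only if $(\fa,a)\cong(\fa,b)$. It suffices to test representatives of the finitely many orbits of the presentation. Hence we can compute the orbits of $\aut(\fa)$ on $n$-tuples, and decide whether a given $\bb$-definable relation is definable in $\fa$. This decides interdefinability.

For existence, carry out the construction in the proof of Proposition~\ref{frame} with $j=0$ and $C=\emptyset$, omitting the actions $\alpha_\varepsilon$ and using $S_0$ or $S_{0,1}$ in the free steps. This gives $\fw$ and $\rho$. Identify $\mathbb{Q}$ with an infinite $G$-orbit in $\bb$, and let $G$ act diagonally on each sort $I\times\ff$. Composing with $\rho$, we obtain a presentation of $\fa$. In it, each geometry $D_d$ of the tower is $G_d$-equivariantly isomorphic to $\mathbb{Q}$ or to $\pp(V^0)$.

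An arbitrary geometry over $c$ is non-orthogonal to a unique $D_d$, so $d\in\dcl(c)$, and by (S3) it is the localisation of $D_d$ at $c$. In the trivial case it is thus $\mathbb{Q}$ with a bounded number of points removed, and condition (1) of Definition~\ref{def:adm} follows. In the projective case it is $\pp(V^0/U)$ for a finite subspace $U$ fixed by $G_c$. Let $B$ be generated by the level sets of the functions in $U$. Then $V^0/U\cong F^a\oplus V^B$ for some $a$, which is condition (2).
\end{proof}

Together with Proposition~\ref{module}, this proves items (1) and (2) of Theorem~\ref{main}.

\section{Deciding Bi-interpretability}

Throughout this section $\fa$ is given by an interpretation in $M=R[\bb]$. We show how to bound the number of elements of $\fa$ needed to define an imaginary of given rank.

\subsection{Computing a tower}
\begin{lemma}\label{findtower}
A tower of $\fa$ can be computed.
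\end{lemma}
\begin{proof}
We enumerate formulas for the sets $T_i$ and the accompanying data, together with witnesses for the conditions. An algebraic step is witnessed by formulas with a bounded number of solutions. The conditions on an affine step are first-order once the size of the finite subspace is bounded. Whether a $\bb$-definable set is infinite is decidable. In a free projective step, the inclusion $K_i\leq\prod_c\pgl(D_c)$ is witnessed by formulas defining the cross-ratio classes over $T_{i-1}$.

It remains to witness that $K_i$ is the full product. In the trivial case it suffices that $K_i$ contains the transpositions within each $D_c$. In the projective case we take a $\bb$-definable family of hyperplanes whose intersection in each $D_c$ is empty. Such a family exists by admissibility: use the coordinates of $F^a$ and the evaluations at leading points. It suffices that $K_i$ contains the transvections with these axes. Indeed, every finite subspace lies in one on which some of the chosen functionals form a basis of the dual, and there the transvections induce all elementary matrices. So they generate a dense subgroup of $\pgl(D_c)$.

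Extended by the identity, these transpositions or transvections are $\bb$-definable permutations of $T_i$. They form finitely many conjugacy classes under an open subgroup of $G$. We run the procedure of Proposition~\ref{semi} on representatives. If all these runs halt and the other witnesses are correct, we have a tower. For a genuine tower they do halt.
\end{proof}

\subsection{Invariant open subgroups of a kernel}
\begin{lemma}\label{critical}
Let step $i$ be algebraic or affine, and put $K:=K_i$. Let $M_0\leq M$ be free of finite rank and contain the parameters of the interpretation. One can compute a finite set $Y\subseteq T_i$ such that every open subgroup $L\leq K$ normalised by $\aut(M)_{M_0}$ contains $K_Y$.
\end{lemma}
\begin{proof}
We may assume that $M_0$ is spanned by the characteristic functions of disjoint clopen sets that do not cover $X$. Let $x\mapsto[x]$ be an $M_0$-definable partial map from some $M^e$ onto $T_i$.

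\emph{An enumeration.} Fix a basis $b_1,b_2,\dots$ of a complement of $M_0$. A tuple $x\in M^e$ is then a pair $(\lambda,w)$. Here $\lambda\in M_0^e$, and $w$ is the word over the alphabet $R^e$ that lists the coefficients of $b_n,\dots,b_1$, without leading zeros. Order the alphabet with $0$ first. Order tuples by the length of $w$, then lexicographically, and then by $\lambda$. This order has type $\omega$. Put
\[S(x):=\{[y] \mid y<x\},\qquad\nu(x):=|K_{S(x)}[x]|\in\mathbb{N}\cup\{\infty\},\]
where $\nu(x):=1$ if $[x]$ is undefined.

Write $x\preceq x'$ if $x'$ arises from $x$ by repeatedly inserting into $w$, to the right of its first letter, either $0$ or a letter that occurs further left. For fixed $\lambda$ and a fixed order of first occurrences of the non-zero letters, this is a product of subword orders. So it is a well-quasi-order by Higman's lemma.

If $x\preceq x'$, then inserting zero coordinates and copies of earlier coordinates defines a linear embedding. It extends to some $\sigma\in\aut(M)_{M_0}$ with $\sigma x=x'$ and $\sigma S(x)\subseteq S(x')$. Hence $\nu(x')\leq\nu(x)$. In particular $\nu$ takes only finitely many values, since $\{x \mid \nu(x)<\infty\}$ has finitely many minimal elements. Call $x$ \emph{critical} if $\nu(x')<\nu(x)$ whenever $x\prec x'$.

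\emph{Reduction to critical tuples.} Let $L\neq K$ be as in the statement. Let $x$ be the first tuple such that $L$ contains the pointwise stabiliser of $\{[y]\mid y\leq x\}$. We claim that $x$ is critical. Let $x\prec x'$, take $\sigma$ as above, and put $P:=K_{\sigma S(x)}$ and $P':=K_{S(x')}$. Since $\sigma$ normalises $L$, we have $P\not\leq L$ and $P_{[x']}\leq L$. Since $x<x'$, we have $P'\leq P\cap L$. If $P'[x']=P[x']$, then $P=P'P_{[x']}\leq L$, a contradiction. So the first orbit is properly contained in the second.

In an algebraic step both orbits are finite. In an affine step they are cosets of definable subgroups of some $V_c$, and proper definable subgroups of $V_c$ are finite. Thus $\nu(x')<\nu(x)$, as claimed. It therefore suffices to compute a finite set containing all critical tuples.

\emph{Patterns.} A \emph{pattern} $\pi$ consists of some $\lambda$ and a possibly empty product of factors. Each factor is a letter or has the form $\Lambda^*$ for a non-empty set $\Lambda$ of letters. We require that the first factor is a non-zero letter, and that every non-zero member of $\Lambda$ occurs earlier as a single letter. We identify $\pi$ with the set of tuples it describes. Every downward closed set of words is a finite union of products of sets $\Lambda^*$ and sets consisting of one letter and the empty word; see~\cite{ACBJ}. It follows that every downward closed set for $\preceq$ is a finite union of patterns.

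For a pattern $\pi$, choose disjoint clopen blocks in $X$, one for each factor, that are disjoint from the support of $M_0$. Let $M_\pi$ be spanned by $M_0$, the constant functions on the blocks of single letters, and all functions supported on the other blocks. Let $x_\pi\in M_\pi^e$ have the component $\lambda$ in $M_0$, take the given letter on each block of a single letter, and take exactly the values in $\Lambda$ on the block of $\Lambda^*$.

Compare two tuples from $M_\pi^e$ in the first block where they differ, by their values at the leading point of the set where they differ in that block. If they agree on all blocks, compare their components in $M_0$. The set $S_\pi:=\{[y] \mid y\in M_\pi^e,\ y<x_\pi\}$ is $\bb$-definable.

Consider finite partitions of the starred blocks such that $x_\pi$ is constant on the parts. Each of them gives an ordered basis, and hence an automorphism over $M_0$ that takes $x_\pi$ to some $x\in\pi$ and the corresponding finite part of $S_\pi$ to $S(x)$. These parts exhaust $S_\pi$. The tuples $x$ obtained are $\preceq$-cofinal in $\pi$, since we can split off new last atoms carrying any letters of $\Lambda$. By Lemma~\ref{witness}, if $[x_\pi]$ is defined then
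\begin{equation}\label{limit}
\min_{x\in\pi}\nu(x)=|K_{S_\pi}[x_\pi]|.
\end{equation}
If it is undefined, then $\nu=1$ on $\pi$.

\emph{The search.} The statement $\nu(u)\leq j$, for finite $j$, is semi-decidable. It is witnessed by a formula over $S(u)\cup T_{i-1}$ that holds for $[u]$ and has at most $j$ solutions.

The statement that $\nu\geq j$ on $\pi$ is semi-decidable too. By \eqref{limit} and Lemma~\ref{witness}, it is witnessed by $j$ many $\bb$-definable elements of $K_{S_\pi}$ with distinct values at $[x_\pi]$. Their membership in $K$ is confirmed by Proposition~\ref{semi}. For $j=\infty$, fix an open subgroup of $G$ that preserves the presentation, $S_\pi$, and $x_\pi$. A witness is one such element whose value at $[x_\pi]$ has an infinite orbit under this subgroup.

Now search for a finite list of triples $(u,\pi,j)$ such that $\nu(u)\leq j$, such that $\nu\geq j$ on $\pi$, and such that the sets $\{x\in\pi \mid u\preceq x\}$ cover $M^e$. The last condition is an equality of regular languages, so it is decidable. Such a list exists: for each value $j$, combine the minimal elements of $\{\nu\leq j\}$ with the patterns of $\{\nu\geq j\}$.

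On each set in the cover, $\nu$ is constant. If $\pi$ has a starred factor, then every member of the set can be enlarged within it, and so is not critical. Thus every critical tuple is one of the patterns without a starred factor in the list.
\end{proof}

\subsection{Bounding the dimension}
\begin{lemma}\label{rank}
Let $b\in\fa^{\eq}$. If $H$ has at most $r$ orbits on pairs of conjugates of $b$, then $\rk(b)<r$.
\end{lemma}
\begin{proof}
By (S1), for each $j\leq\rk(b)$ there is $e\in\acl(b)$ with $\rk(b/e)=j$. If $b'$ is an independent conjugate of $b$ over $e$, then $\rk(b/b')=j$.
\end{proof}

\begin{proposition}\label{arity}
Given $\fa\in\kab$ and $r\in\mathbb{N}$, one can compute $n$ such that every $b\in\fa^{\eq}$ with $\rk(b)\leq r$ is definable over $n$ elements of $\fa$.
\end{proposition}
\begin{proof}
Compute a tower. Every element of $T_h$ is definable over a known number of elements of $\fa$. So it suffices to compute numbers $n_i(r)$ such that each $b\in\dcl(T_i)$ of rank at most $r$ is definable over $n_i(r)$ elements of $T_i$. Put $n_0(r):=0$. Let $i>0$ and $K:=K_i$. The $K$-orbit of an element of $\dcl(T_i)$ is itself an imaginary, which is definable over that element and lies in $\dcl(T_{i-1})$.

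We first find a tuple $y$ from $T_i$, of computably bounded length, with $K_y\leq K_b$.

Suppose that the step is algebraic or affine. The orbit $Kb$ is definable over $n_{i-1}(r)$ elements of $T_{i-1}$. Replacing $b$ by a conjugate, we may assume that it is definable over a fixed free module $M_0$ of computable rank that contains the parameters. Let $L$ be the pointwise stabiliser of $Kb$ in $K$. It is open, because $Kb$ is finite or $K$ is abelian, and it is normalised by $\aut(M)_{M_0}$. So Lemma~\ref{critical} provides $y$.

Suppose that the step is free. Call a finite subset of $\bigcup_cD_c$ closed if it meets each $D_c$ in a subspace; in the trivial case all finite subsets are closed. In a product of symmetric or projective linear groups, the pointwise stabilisers of two closed sets generate a dense subgroup of the pointwise stabiliser of their intersection. Hence there is a least closed set $Y$ with $K_Y\leq K_b$. It is preserved by $K_b$, so it is algebraic over $T_{i-1}\cup\{b\}$. Its total dimension is therefore at most $r$, which bounds its size. Let $y$ enumerate $Y$.

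In both cases let $e$ be the $K$-orbit of $(b,y)$. By Lemma~\ref{rank} and additivity, $\rk(e)$ has a computable bound $r'$. So $e$ is definable over $n_{i-1}(r')$ elements of $T_{i-1}$. If $g\in H$ fixes $e$ and $y$, then $(gb,y)=k(b,y)$ for some $k\in K_y$, and hence $gb=b$. Thus $b\in\dcl(e,y)$, which gives $n_i(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Let $\fa,\fb\in\kab$. Compute a bound $r$ on the number of orbits of pairs in both structures, and a number $n\geq1$ as in Proposition~\ref{arity} that works for both. We claim that $\fa$ and $\fb$ are bi-interpretable if and only if the following exist.
\begin{enumerate}
\item A structure $\fb'\cong\fb$ whose domain is a disjoint union of at most $r$ sets $O/E$. Here $O$ is an orbit of $n$-tuples of $\fa$, and the equivalence relations $E$ and the relations of $\fb'$ are invariant under $\aut(\fa)$.
\item For each orbit of elements of $\fa$, an $\aut(\fa)$-equivariant map onto it from an $\aut(\fa)$-orbit of $n$-tuples of $\fb'$. The domains of these maps must be definable in $\fb'$. So must the pullbacks under them of equality, of the relations of $\fa$, and of the graphs of the maps $O\to O/E$.
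\end{enumerate}
If these data exist, then every automorphism of $\fb'$ induces a unique automorphism of $\fa$ that acts on $\fb'$ in the given way. So $\aut(\fa)\to\aut(\fb')$ is a topological isomorphism. Conversely, a topological isomorphism realises each structure among the imaginaries of the other. By Lemma~\ref{rank} and Proposition~\ref{arity}, each element of one structure is then definable over $n$ elements of the other, and this gives the data.

We can compute the orbits of $\aut(\fa)$ on tuples, so we can list the finitely many candidates. Each candidate $\fb'$ lies in $\kab$. The conditions are instances of isomorphism and of definability, which are decidable by the proof of Theorem~\ref{general}.
\end{proof}

\begin{corollary}
It is decidable whether two given structures in $\kab$ have automorphism groups that are isomorphic as abstract groups.
\end{corollary}
\begin{proof}
These groups have the small index property~\cite{HHLS}, so every isomorphism between them is topological.
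\end{proof}

\section{Conclusion and Open Problems}

The three algorithmic questions of~\cite{BB} have positive answers for $\kexpp$, for $\mathcal{K}_=$, and for structures over vector spaces over finite fields. The proofs also give an algorithm for the orbit counting sequence of a given structure in $\kab$.

Our results for arbitrary $\omega$-stable $\omega$-categorical structures are weaker in two respects. Theorem~\ref{general} assumes that the input is admissible, and it does not cover bi-interpretability. The proof of Lemma~\ref{critical} uses automorphisms of $M$ that do not come from $\bb$. We ask the following.
\begin{enumerate}
\item Is every presentation of an $\omega$-stable $\omega$-categorical structure admissible?
\item Is bi-interpretability decidable for all admissibly presented structures?
\item What is the complexity of the problems in Theorem~\ref{main}? Our algorithms are unbounded searches and give no explicit bound.
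\item Does Theorem~\ref{main} extend to structures interpretable in symplectic, orthogonal, or unitary spaces over finite fields?
\end{enumerate}

\end{document}
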